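\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\hol}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
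\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ip}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{\mathscr{H}\!\mathit{om}}
\DeclareMathOperator{\Ext}{\mathscr{E}\!\mathit{xt}}

\title[The $\debar$-equation via stratified forms]
{The $\debar$-equation on a non-reduced analytic space via stratified forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Dolbeault--Grothendieck lemma and the Serre duality theorem of
Andersson, L\"ark\"ang, Lennartsson, and Samuelsson Kalm for $(p,q)$-forms on a pure-dimensional,
possibly non-reduced, analytic space. Their iterated Koppelman operators are replaced by an explicit
algebra of singular forms that act on pseudomeromorphic currents without creating residues.
Exactness then comes from a formal Poincar\'e lemma and Malgrange's theorem on ideals of smooth
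functions. The resulting resolution consists of smooth forms wherever the underlying reduced space is smooth.
\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold $X$ of dimension $n$ the smooth forms $\E_X^{p,\bullet}$ are a fine resolution of
$\Omega_X^p$. When $X$ is compact, integration against $\debar$-closed $(n-p,n-q)$-forms
gives all linear functionals on $H^q(X,\Omega^p_X)$. On a singular space the $\debar$-equation need not
have smooth local solutions, so larger sheaves are required. For reduced spaces such sheaves were found in
\cite{AS, SK}, and the corresponding duality was proved in \cite{RSW, SK}. The structure sheaf of a
non-reduced space was resolved in \cite{AL}. Finally Andersson, L\"ark\"ang, Lennartsson, and
Samuelsson Kalm \cite{ALLS} obtained both the resolution and the duality for all $p$ on non-reduced spaces.
Our purpose is to prove their two main theorems in a simpler way.

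Let $X$ be an analytic space of pure dimension $n$, so that $\hol_X$ has no embedded components, and let
$Z=X_{red}$. We use the objects of \cite{ALLS}, whose definitions are recalled in Section~\ref{objects}.
Thus $\Omega_X^p$ is the sheaf of K\"ahler $p$-forms modulo torsion, $\W_X^{n-p,q}$ is the sheaf of
pseudomeromorphic currents on $X$ with the standard extension property, and $\omega_X^{n-p}$ is the kernel of
$\debar$ in $\W_X^{n-p,0}$. The smooth forms $\E_X^{p,q}$ are a subsheaf of
$\V_X^{p,q}=\Hom(\omega_X^{n-p},\W_X^{n,q})$.

\begin{thmA}
For every $p\ge 0$ there are fine sheaves $\E_X^{p,q}\subset\A_X^{p,q}\subset\V_X^{p,q}$ such that
$\A_X^{p,*}$ is an $\E_X^{0,*}$-module, $\A_X^{p,q}=\E_X^{p,q}$ on $Z_{reg}$, and
\begin{equation}\label{Acomplex}
0\to\Omega_X^p\to\A_X^{p,0}\xrightarrow{\debar}\A_X^{p,1}\xrightarrow{\debar}\cdots
\end{equation}
is exact.
\end{thmA}

\begin{thmB}
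There are fine subsheaves $\B_X^{n-p,q}\subset\W_X^{n-p,q}$ with the following
properties.\footnote{The indices in (i) and (ii) are those with which the result is proved in
\cite[Section~6]{ALLS}.}
\begin{itemize}
\item[(i)] $0\to\omega_X^{n-p}\to\B_X^{n-p,0}\xrightarrow{\debar}\B_X^{n-p,1}\xrightarrow{\debar}\cdots$
is a complex.
\item[(ii)] This complex is exact if and only if $\Omega_X^p$ is Cohen--Macaulay.
\item[(iii)] The product of smooth forms and currents extends to a product
$\A_X^{p,*}\times\B_X^{n-p,*}\to\W_X^{n,*}$, which satisfies Leibniz' rule.
\item[(iv)] If $X$ is compact, then
\begin{equation}\label{pairing}
H^q(\A^{p,\bullet}(X))\times H^{n-q}(\B^{n-p,\bullet}(X))\to\C,\qquad
([\varphi],[\mu])\mapsto\int_X\varphi\wedge\mu,
\end{equation}
is well-defined and non-degenerate. Hence $H^{n-q}(\B^{n-p,\bullet}(X))$ is the dual of $H^q(X,\Omega_X^p)$.
\end{itemize}
\end{thmB}

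In the papers cited above the sheaves are generated by iterating singular integral operators, built from
Hefer morphisms, weights, and the residue current of a free resolution. One then has to show that these
operators preserve smoothness generically and that their iterated kernels have no residues.
None of this is needed here, and from \cite{AL, ALLS} we take only definitions.

We start from the fact that a pseudomeromorphic current with support in $\{s=0\}$ is killed by $\bar s$ and
$d\bar s$. Therefore forms like $\bar s/s^m$ and $d\bar s/s^m$ never create residues. We stratify $Z$ and
adjoin to the smooth forms in the ambient space all forms that look like this on a resolution of one of the
closed strata. The result is an algebra $\Lambda$ that acts on pseudomeromorphic currents and obeys Leibniz' rule.
A Taylor series computation shows that $\Lambda$ resolves the holomorphic functions.
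We let $\A_X^{p,*}$ be the image of $\Lambda\otimes\Omega^p_X$ in $\V_X^{p,*}$, and a division argument
transfers the exactness to this image. Since Leibniz' rule always holds, for $\B_X$ we can take all
$\mu\in\W_X$ with $\debar\mu\in\W_X$.

Our sheaves are not claimed to be those of \cite{ALLS}. We get $\A_X=\E_X$ on all of $Z_{reg}$, whereas
\cite{ALLS} also imposes Cohen--Macaulay conditions. On the other hand we get no explicit solution formulas,
and our $\B_X$, being maximal, is not generically smooth. Neither property is asserted in Theorems~A and~B.

Several ingredients have precedents. Malgrange's work \cite{Ma} gives a resolution of any coherent sheaf
by ambient smooth forms. It was globalized by Baran \cite{Ba}, but it depends on embeddings and is not
contained in $\V_X$. Ancona and Gaveau \cite{AG} use desingularization to build complexes of forms on
singular spaces. Our null forms are an antiholomorphic version of those of King \cite{Ki}, and the quotient by
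the null forms along a submanifold is Yu's Dolbeault algebra of a formal neighborhood \cite{Yu}.
Proposition~\ref{injective} is due to Andersson and Wulcan \cite{AWreg}, who prove it with an integral
formula; we include a short proof based on the argument behind Kashiwara's lemma, cf.\ \cite{Ly}.
The passage from local to global duality follows \cite{RR, RSW, ALLS}.

Section~\ref{prelim} lists the results that we quote. Section~\ref{currents} contains two facts about currents,
and Section~\ref{strat} the construction of $\Lambda$. Theorem~A is proved in Section~\ref{sheaves} and
Theorem~B in Section~\ref{serre}. We end with an example.

\section{Preliminaries}\label{prelim}

Locally $X$ is the subspace of a domain $D\subset\C^N$ defined by an ideal $\J\subset\hol=\hol_D$. We may
assume that $\kappa=N-n\geq 1$. We fix $p$ and put $\F=\Omega_X^p$. Since $\F$ is torsion-free, it has no
non-zero section whose support is nowhere dense in $Z$.

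\subsection{Pseudomeromorphic currents}
On a manifold $Y$, the sheaf $\PM$ consists of the locally finite sums of direct images, under holomorphic maps,
of test forms times tensor products of one-variable currents $1/t^m$ and $\debar(1/t^m)$.
The following rules can be found in \cite[Sections~2--4]{AW}.

\begin{itemize}
\item[(P1)] $\PM$ is stable under $\debar$, multiplication by smooth forms, Lie derivatives along holomorphic
vector fields, tensor products, and direct images under holomorphic maps that are proper on the support.
If $\pi$ is a modification, then $\pi_*$ is surjective on $\PM$.

\item[(P2)] Let $V=\{h=0\}$, where $h$ is a holomorphic tuple, and let $\chi$ be a smooth function that is $0$
near $0$ and $1$ near $\infty$. Then $\one_V\mu=\mu-\lim_{\epsilon\to0}\chi(|h|^2/\epsilon)\mu$ is in $\PM$, has support in
$V$, and depends only on $V$ and $\mu$. We have $\one_V\one_{V'}=\one_{V\cap V'}$,
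$\one_V\pi_*=\pi_*\one_{\pi^{-1}V}$, and $\one_{V\times V'}(\mu\otimes\mu')=\one_V\mu\otimes\one_{V'}\mu'$.

\item[(P3)] If $\mu\in\PM$ has support in $V$, then $\bar h\mu=d\bar h\wedge\mu=0$ for each holomorphic
function $h$ vanishing on $V$. If moreover $\mu$ has bidegree $(*,q)$ with $q<\operatorname{codim}V$, then $\mu=0$.

\item[(P4)] Let $a$ be almost semi-meromorphic, i.e., the direct image under a modification of a smooth form divided
by a holomorphic section of a line bundle. Suppose that $a$ is smooth outside the analytic set $S$. For $\mu\in\PM$ there is a
unique current $a\wedge_S\mu\in\PM$ that equals $a\wedge\mu$ outside $S$ and is killed by $\one_S$.
The operator $a\wedge_S$ commutes with every $\one_V$.
\end{itemize}

A current $\mu\in\PM$ with support in $Z$ has the \emph{standard extension property} (SEP) on $Z$ if
$\one_V\mu=0$ for all locally defined analytic sets $V$ that are nowhere dense in $Z$.

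The Bochner--Martinelli form $b(z-\zeta)$ on $\C^k\times\C^k$ is locally integrable and almost semi-meromorphic. For a
$(k,*)$-current $\sigma$ with compact support, $L\sigma=\int_\zeta b(z-\zeta)\wedge\sigma(\zeta)$ satisfies
\begin{equation}\label{BM}
\sigma=\debar L\sigma+L\debar\sigma.
\end{equation}
The operator $L$ preserves $\PM$ by (P1) and (P4), and $L\sigma$ is smooth outside the support of $\sigma$.
Hence the usual cutoff argument shows that $\PM_D^{N,\bullet}$ is a resolution of $\Omega_D^N$, cf.\ \cite{AS}.

\subsection{Forms and currents on $X$}\label{objects}
Put
\[
\PP^q=\Hom_{\hol}(\F,\PM_D^{N,\kappa+q}).
\]
We regard $\mu\in\PP^q$ as an $(N-p,\kappa+q)$-current and write $e\wedge\mu$ for $\mu(e)$. It has support in $Z$,
so $\PP^q=0$ for $q<0$. The sheaf $\W_X^{n-p,q}$ consists of the $\mu\in\PP^q$ with the SEP on $Z$. (In \cite{ALLS}
K\"ahler forms are used instead of $\F$, which is equivalent by the SEP.) This defines $\omega_X^{n-p}$ and
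$\V_X^{p,q}$ as in the introduction. In $\V_X^{p,*}$ the equation $\debar\varphi=\psi$ means that
$\debar(\varphi\wedge\mu)=\psi\wedge\mu$ for all $\mu\in\omega_X^{n-p}$. The sheaf $\E_X^{p,q}$ is the image
of $\E_D^{p,q}$ in $\V_X^{p,q}$. A compactly supported section of $\W_X^{n,n}$ is integrated over $X$ by taking
a partition of unity and integrating each piece over its ambient domain.

Two local embeddings become isomorphic after composition with inclusions $D\subset D\times\C^m_t$. By (P3), the
direct image under such an inclusion identifies $\PM_D^{N,*}$ with the pseudomeromorphic $(N+m,*)$-currents killed by $t$.
Hence all these objects are intrinsic.

\subsection{Tools from analytic geometry}
We use two classical theorems. The first is due to Malgrange \cite[Chapter~VI, \S1]{Ma}.
\begin{itemize}
\item[(M)] A smooth vector-valued function is a combination of given real-analytic ones $g_1,\dots,g_k$,
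with smooth coefficients, if and only if at each point its Taylor series is a combination of those of the $g_j$,
with formal power series as coefficients.
\end{itemize}
The second is Hironaka's theorem, see \cite{Hi, BM, Wl}. Let $\Delta$ be a simple normal crossings divisor in a
manifold. A blowup is \emph{admissible} if its center is smooth and has normal crossings with $\Delta$;
one then replaces $\Delta$ by the preimage of the union of $\Delta$ and the center.
\begin{itemize}
\item[(H)] Over a relatively compact open set, each of the following is achieved by finitely many admissible blowups.
(a) A coherent ideal with nowhere dense zero set $V$ becomes invertible, with zero set in the divisor; the centers lie over $V$.
(b) A nowhere dense pure-dimensional analytic set, smooth outside $\Delta$ and with no component in $\Delta$, gets a smooth
strict transform having normal crossings with the divisor; the centers lie over $\Delta$.
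\end{itemize}
We also need a standard finiteness property.

\begin{lemma}\label{finite}
Let $\G$ be a coherent sheaf and $\ia$ a coherent ideal on a manifold $Y$. A graded submodule
$\bigoplus\T_r$ of $\bigoplus\ia^r\G/\ia^{r+1}\G$ with all $\T_r$ coherent is locally generated by finitely many
of the $\T_r$.
\end{lemma}

\begin{proof}
Near a point $y$, write $\bigoplus\ia^r\G/\ia^{r+1}\G$ as a graded quotient of $\hol_Y[\xi_1,\dots,\xi_k]^b$.
The preimages of $\T_0,\dots,\T_m$ generate a coherent subsheaf of $\hol_{Y\times\C^k}^b$. These subsheaves increase
with $m$, so they are stationary near $(y,0)$, see \cite[Chapter~5]{GR}. Now take homogeneous parts in $\xi$.
\end{proof}

\section{Currents on $X$}\label{currents}

\begin{proposition}\label{injective}
Each stalk of $\PM_D^{N,q}$ is an injective $\hol_x$-module.
\end{proposition}

\begin{proof}
For an irreducible germ $S$ at $x$, with prime ideal $\ip$, let $Q_S$ be the module of currents in the stalk with support in $S$,
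modulo those with support in a smaller analytic germ. Filter the stalk by the dimension of the smallest analytic germ
containing the support. Using the operators $\one_S$ one sees that the graded pieces are direct sums of modules $Q_S$.
As $\hol_x$ is Noetherian, it suffices to show that $Q=Q_S$ is injective.

Each $g\notin\ip$ acts bijectively on $Q$, the inverse being the product (P4) by $1/g$. So $Q$ is a module over the
regular local ring $R=(\hol_x)_\ip$, and it suffices to show that it is injective over $R$. Since currents have finite order,
each element of $Q$ is killed by a power of $\ip$. It is therefore enough to prove that
$\operatorname{Ext}^1_R(R/\ip R,Q)=0$. Indeed, the injective hull of $Q$ modulo $Q$ is then a $\ip$-power torsion module
without socle, hence zero.

Since $S$ is generically smooth, there are regular parameters $w_1,\dots,w_k$ of $R$ and vector fields $\xi_i$ with
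coefficients in $R$ such that $\xi_iw_j=\delta_{ij}$. The $\xi_i$ act on $Q$ by (P1). Let $Q_j\subset Q$ be the submodule
killed by $w_1,\dots,w_j$. Then $\xi_j$ preserves $Q_{j-1}$. If $\mu\in Q_{j-1}$ and $w_j^m\mu=0$, then
$w_j^{m-1}(m\mu+w_j\xi_j\mu)=0$, so $\mu\in w_jQ_{j-1}$ by induction on $m$. Thus $w_j$ is surjective on $Q_{j-1}$.
By the long exact sequence and induction on $j$ we get $\operatorname{Ext}^1_R(R/(w_1,\dots,w_j),Q)=0$.
\end{proof}

The next result allows us to pass from generic points of $Z$ to arbitrary ones.

\begin{proposition}\label{decomp}
$\PP^q=\W_X^{n-p,q}+\debar\W_X^{n-p,q-1}$.
\end{proposition}

\begin{proof}
This is trivial if $n=0$, so let $n\ge1$. Choose coordinates $(z,w)\in\C^n\times\C^\kappa$ at $x$ such that
$\pi(z,w)=z$ is finite on $Z$, and Weierstrass polynomials $P_j(z,w_j)\in\J$ of degree $d_j$, $j=1,\dots,\kappa$.
The ring $R=\hol_x/(P)$ is Gorenstein, and the associated primes of $\F_x$ are minimal primes of $R$. The map from $\F_x$
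to its double $R$-dual is bijective at these primes, hence injective. So $\F_x$ embeds in some $R^m$, and by
Proposition~\ref{injective} each element of $\PP_x$ extends to $R^m$. It is thus enough to write a pseudomeromorphic $(N,*)$-current
$\mu$ killed by $P$ as $\mu_1+\debar\mu_2$, where the $\mu_i$ are killed by $P$ and have the SEP on $Z'=\{P=0\}$.
We work in $U\times\C^\kappa$, with $U$ a small ball, and may assume that $\mu$ has compact support.

A pseudomeromorphic $(N,*)$-current $\tau$ killed by $P$ is determined by its \emph{moments}
\[
\tau_\gamma=\pi_*(w^\gamma\tau),\qquad 0\le\gamma_j<d_j.
\]
In fact, suppose that they vanish. By division by $P$, $\tau$ then vanishes on all polynomials in $w$ whose coefficients are test
forms in $z$. Assume that $\tau$ has support in an analytic set $S\subset Z'$ of dimension $d$. Outside the preimage of an analytic set of
dimension $<d$, and locally over $U$, the set $S$ is a disjoint union of holomorphic graphs $w=g_k(z)$ over a submanifold.
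Near the $k$th graph, by (P3), $\tau$ sees only a finite Taylor polynomial in $w-g_k(z)$ of a test form. By interpolation, a single
polynomial in $w$ has all these Taylor polynomials. So $\tau$ has support in an analytic set of dimension $<d$, and
$\tau=0$ by induction.

The Coleff--Herrera product $\beta=(2\pi i)^{-\kappa}\bigwedge_j\debar(1/P_j)\wedge dw_j$, see \cite{CH}, is
pseudomeromorphic and killed by $P$. It has the SEP on $Z'$ by (P3). The function $\pi_*(w^\gamma\beta)$ is the product over $j$ of the
sums of the residues of $w_j^{\gamma_j}dw_j/P_j$. Such a sum is holomorphic in $z$, is $0$ for $\gamma_j<d_j-1$, and is $1$ for
$\gamma_j=d_j-1$. So the matrix $\pi_*(w^{\gamma+\gamma'}\beta)$, $0\le\gamma_j,\gamma'_j<d_j$, is invertible. Hence there are
holomorphic multiples $\beta^\gamma$ of $\beta$ whose $\gamma$th moment is $1$ and whose other moments are $0$.
For $\tau$ with compact support put
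\[
K\tau=\sum_\gamma\int_\zeta b(z-\zeta)\wedge_{\{z=\zeta\}}\big(\beta^\gamma(z,w)\otimes\tau_\gamma(\zeta)\big).
\]
This current is killed by $P$. It has the SEP on $Z'$, since by (P2) and (P4) each $\one_V$ can be moved onto $\beta^\gamma$.
Regularizing $b$ as in (P2), we see that the moments of $K\tau$ are $L\tau_\gamma$. By \eqref{BM}, the currents $\mu$ and
$K\debar\mu+\debar K\mu$ have the same moments, so they are equal.
\end{proof}

We will test forms against the following currents. Let $T=\{w=0\}$ in local coordinates $(z,w)$ in $D$,
where now $w$ has any number of components. The coordinates make $\F/(w)^r\F$ a coherent $\hol_T$-module. For an
$\hol_T$-linear map $\lambda\colon\F/(w)^r\F\to\hol_T$, the formula
\[
e\wedge\mu_\lambda=\sum_{|\gamma|<r}\lambda(w^\gamma e)\,dz\wedge\bigwedge_j\debar\frac{dw_j}{w_j^{\gamma_j+1}}
\]
defines a $\debar$-closed section $\mu_\lambda$ of $\PP$ with support in $T$. Extend $\lambda$ to smooth $(p,*)$-forms
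$\varphi$ by taking the Taylor expansion along $T$, setting $\bar w=0$ and $d\bar w=0$, and using
$\E_T^{0,*}$-linearity. The direct image of $\varphi\wedge\mu_\lambda$ under $(z,w)\mapsto z$ is a non-zero constant times
$\lambda(\varphi)\wedge dz$. Hence
\begin{equation}\label{test}
\varphi\wedge\mu_\lambda=0\quad\Longrightarrow\quad\lambda(\varphi)=0.
\end{equation}

\section{The algebra $\Lambda$ of stratified forms}\label{strat}

In this section all forms have bidegree $(0,*)$.

\subsection{Null forms}
A smooth form $\alpha$ is \emph{null} along a submanifold $T=\{w=0\}$ if it lies in the ideal generated by the $\bar w_j$ and
$d\bar w_j$. This property is preserved by $\debar$, and by pullback under holomorphic maps that send a given submanifold into $T$.
By (M), it means in coordinates $(z,w)$ that the coefficient $\alpha_I$ of each $d\bar z_I$ satisfies
\[
\partial_w^\gamma\alpha_I(z,0)=0\quad\text{for all }\gamma.
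\]
So nullity is a closed condition, it can be checked on a dense subset of $T$, and it is unaffected by multiplication by a
holomorphic monomial. Substituting $w=t(1,u)$ we also see that $\alpha$ is null along $T$ if and only if its pullback to the blowup of $T$ is
null along the exceptional divisor.

Let $V=V_1\cup\dots\cup V_m$, where the submanifolds $V_j$ are locally defined by disjoint groups of coordinates.
We say that $\alpha$ is null along $V$ if it is null along each $V_j$. A form is \emph{flat} along a set if it vanishes to
infinite order there.

\begin{lemma}\label{poincare}
If $\alpha$ is null along $V$ and $\debar\alpha$ is flat along $V$, then locally there is a form $\beta$, null along $V$, such that
$\alpha-\debar\beta$ is flat along $V$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is already flat along $V_1,\dots,V_{j-1}$, and let $V_j=\{w=0\}$. The Taylor series of $\alpha$ in $w,\bar w$ is
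$\sum_{k\ge1}\alpha_k$, where $\alpha_k$ has degree $k$ in $(\bar w,d\bar w)$, and $\debar\alpha_k=0$. Let $\iota$ be contraction with
$\sum\bar w_i\,\partial/\partial\bar w_i$. Since $\debar\iota+\iota\debar$ is multiplication by $k$ in degree $k$, we have
$\sum\alpha_k=\debar\sum\iota\alpha_k/k$. Borel's construction gives a smooth $\beta$ with Taylor series $\sum\iota\alpha_k/k$:
multiply each term $c_{\gamma\delta}w^\gamma\bar w^\delta$ by a cutoff function in $w$ with small enough support, and sum.
The other $V_i$ are defined by other coordinates, so each term, and hence $\beta$, is null or flat along $V_i$ whenever $\alpha$ is.
Also $\beta$ is null along $V_j$. Now $\alpha-\debar\beta$ is flat along $V_1,\dots,V_j$, and we continue by induction.
\end{proof}

\subsection{Models}
Let $S\subset D$ be a nowhere dense analytic set. A \emph{model} of $S$ at $x$ is a finite composition $\pi\colon Y\to U$ of admissible
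blowups, starting with the empty divisor in a neighborhood $U$ of $x$, whose final divisor $\Delta$ is $\pi^{-1}S$.
Models exist by (H). We shrink $U$ freely and let $s$ denote a reduced local equation of $\Delta$.

\begin{definition}
$\M_S$ is the sheaf on $D$ of smooth forms $a$ outside $S$ such that, on some model, locally $\pi^*a=\alpha/s^m$ with $\alpha$
smooth. The subsheaf $\I_S$ is defined by requiring that $\alpha$ be null along $\Delta$.
\end{definition}

Given two models, use (H) on the first to make the pullbacks of the ideals of the successive centers of the second invertible.
This continues the first model to one that maps to both. Hence $\M_S$ is an algebra and $\I_S$ is an ideal in it. Both are stable
under $\debar$, taken outside $S$. A continuation of a model is biholomorphic over generic points of $\Delta$. Therefore, if
$a\in\I_S$ has the form $\alpha/s^m$ on any model, then $\alpha$ is null along $\Delta$ on that model.

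\begin{lemma}\label{embed}
Pullback to $D$ maps the sheaf $\I_S$ formed in $D\times\C^m$ onto the sheaf $\I_S$ formed in $D$.
\end{lemma}

\begin{proof}
Given a model $Y'$ over $D\times\C^m$, the argument just used gives a model over $D$ that maps to $Y'$. So the pullback lands in $\I_S$.
Conversely, given a model $Y$ over $D$, blow up the same centers starting from $D\times\C^m$. This gives a model $Y'\supset Y$,
and by induction in the standard charts, $(Y',\Delta')$ is locally $(Y,\Delta)\times\C^m$ near $Y$. Extend $\alpha/s^m$ locally so
that it is independent of the last variables, and patch by a partition of unity on $Y'$.
\end{proof}

\subsection{The stratification}
We define analytic sets $Z=Z_0\supset Z_1\supset\dots\supset Z_{n+1}=\emptyset$ with $\dim Z_\ell\le n-\ell$. Let $\ia_\ell$ denote the
radical ideal of $Z_\ell$. Put $Z_1=Z_{sing}$. For $\ell\ge1$, let $Z_{\ell+1}$ be the union of the singular locus of $Z_\ell$, its
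components of dimension $<n-\ell$, and the supports of the $\hol_{Z_\ell}$-torsion subsheaves of
$\ia_\ell^r\F/\ia_\ell^{r+1}\F$, $r\geq 0$. This set is analytic by Lemma~\ref{finite}, and it does not depend on the embedding.
Each $Z_\ell\setminus Z_{\ell+1}$ is a manifold of pure dimension, and for all large $r$, locally uniformly on $X$,
\begin{equation}\label{pure}
\text{$\F/\ia_\ell^r\F$ has no non-zero local sections outside $Z_{\ell+1}$ with support nowhere dense in $Z_\ell$.}
\end{equation}
For $\ell=0$ this holds because $\ia_0^r\F=0$. Write $\M_\ell=\M_{Z_\ell}$ and $\I_\ell=\I_{Z_\ell}$, so that
$\I_{n+1}=\E_D^{0,*}$, and put
\[
\Lambda=\I_0+\I_1+\dots+\I_{n+1},\qquad \N_\ell=\I_\ell\cap\M_{\ell+1}.
\]

Call a model of $Z_{\ell+1}$ \emph{adapted} if the closure $T$ of $\pi^{-1}(Z_\ell\setminus Z_{\ell+1})$ is smooth and has normal crossings
with $\Delta$. Near a point of $T$ there are then coordinates $(z,w)$ with
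\begin{equation}\label{coord}
T=\{w=0\},\qquad s=z_1\cdots z_k.
\end{equation}
By (H), every model can be continued to an adapted one, and blowing up $T$ then gives a model of $Z_\ell$.
Hence $\M_{\ell+1}\subset\M_\ell$, and $\Lambda$ is an algebra. Testing nullity on this blowup, we find that
\begin{equation}\label{N}
\text{a form $\alpha/s^m$ on an adapted model is in $\N_\ell$}\iff\text{$\alpha$ is null along $\Delta\cup T$}.
\end{equation}
In particular $\N_\ell\subset\I_{\ell+1}$. Thus, in a relation $\sum_{j\ge k}a_j=0$ with $a_j\in\I_j$, the first term $a_k$ lies in
$\N_k$ and can be absorbed in $a_{k+1}$. Repeating this we get
\begin{equation}\label{intersect}
(\I_0+\dots+\I_\ell)\cap\I_{\ell+1}=\N_\ell.
\end{equation}

\begin{proposition}\label{resol}
$(\Lambda^\bullet,\debar)$ is a resolution of $\hol$.
\end{proposition}

\begin{proof}
The complexes $\I_\ell+\dots+\I_{n+1}$ filter $\Lambda$. The smallest is the Dolbeault complex of $D$, and the successive quotients are
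$\I_\ell/\N_\ell$. Let $\Phi$ be the complex of smooth forms that are flat along $Z_\ell=\{h=0\}$. It suffices to show that $\I_\ell/\Phi$ and
$\N_\ell/\Phi$ are exact.

Let $\pi\colon Y\to U$ be a model of $Z_\ell$ in the first case, and an adapted model of $Z_{\ell+1}$ in the second.
By \L ojasiewicz' inequality, a form is flat along $Z_\ell$ precisely when all its derivatives are $O(|h|^k)$ for all $k$, and similarly on $Y$.
The Jacobian of $\pi$ is locally bounded below by a constant times a power of $|h\circ\pi|$. So $\Phi$ corresponds exactly to the forms on $Y$
that are flat along $V=\pi^{-1}Z_\ell$, and these are stable under division by $s$. By Lemma~\ref{poincare}, the complex of
sheaves on $Y$ of forms $\alpha/s^m$ with $\alpha$ null along $V$ is exact modulo flat forms. These sheaves are fine, so the same holds for their global
sections on $Y$.
\end{proof}

\begin{proposition}\label{action}
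For $a=\sum a_\ell$ with $a_\ell\in\I_\ell$, and $\mu\in\PM_D$, the current $a\wedge\mu:=\sum a_\ell\wedge_{Z_\ell}\mu$ depends only on $a$ and $\mu$, and
\begin{equation}\label{leibniz}
\debar(a\wedge\mu)=\debar a\wedge\mu+(-1)^{\deg a}a\wedge\debar\mu.
\end{equation}
\end{proposition}

\begin{proof}
If $a\in\N_\ell$, then outside $Z_{\ell+1}$ the form $a$ is smooth and kills $\one_{Z_\ell}\mu$, by \eqref{N} and (P3). Hence
$a\wedge_{Z_\ell}\mu=a\wedge_{Z_{\ell+1}}\mu$. The absorption used for \eqref{intersect} thus does not change the sum, and the first claim follows.

For \eqref{leibniz} we may assume that $a\in\I_S$, where $S=Z_\ell$. The two sides agree outside $S$, and $\one_S$ kills the right-hand side.
On a model, write $\mu=\pi_*\mu'$. Then $a\wedge_S\mu=\pi_*\tau$, where $\tau=\pi^*a\wedge_\Delta\mu'$. Locally $\tau=\alpha\wedge\tau'$ with
$\tau'\in\PM$ and $\alpha$ null along $\Delta$. A pseudomeromorphic current with support in $\Delta$ is a sum of such currents with support in the components of
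$\Delta$, so by (P3) it is killed by $\alpha$ and $\debar\alpha$. Thus
$\one_\Delta\debar\tau=\debar\alpha\wedge\one_\Delta\tau'\pm\alpha\wedge\one_\Delta\debar\tau'=0$, and $\one_S$ kills the left-hand side as well.
\end{proof}

\section{The sheaves $\A_X^{p,*}$ and $\B_X^{n-p,*}$}\label{sheaves}

For $\varphi=\sum a_j\otimes e_j\in\Lambda\otimes_\hol\Omega_D^p$ and $\mu\in\PP$, put $\varphi\wedge\mu=\sum a_j\wedge(e_j\wedge\mu)$.
If $\mu\in\W_X^{n-p,*}$, then $\varphi\wedge\mu\in\W_X^{n,*}$ by (P4). Taking $\mu\in\omega_X^{n-p}$ we get a map
\[
\rho\colon\Lambda^q\otimes\Omega_D^p\to\V_X^{p,q},
\]
which commutes with $\debar$ by \eqref{leibniz}.

\begin{definition}
$\A_X^{p,q}$ is the image of $\rho$, and
$\B_X^{n-p,q}=\{\mu\in\W_X^{n-p,q};\ \debar\mu\in\W_X^{n-p,q+1}\}$.
\end{definition}

Since $\I_0$ acts as zero on currents with support in $Z$, we can represent sections of $\A_X^{p,*}$ by forms $\varphi$ with coefficients in
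$\I_1+\dots+\I_{n+1}$. Near $Z_{reg}$ such a $\varphi$ is smooth and $\varphi\wedge\mu$ is the ordinary product. For $\mu\in\W_X^{n-p,*}$ this
determines $\varphi\wedge\mu$, by the SEP. In view of Lemma~\ref{embed}, $\A_X^{p,q}$ is therefore independent of the embedding and is defined on all of $X$.

\begin{lemma}\label{kill}
If $\rho\varphi=0$, then $\varphi\wedge\mu=0$ for all local sections $\mu$ of $\PP$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is smooth near $Z_{reg}$. Take local coordinates there with $Z=\{w=0\}$, and $r$ with $(w)^r\F=0$. The currents $\mu_\lambda$ are in
$\omega_X^{n-p}$, so $\lambda(\varphi)=0$ for all $\lambda$ by \eqref{test}. Outside a nowhere dense analytic subset of $Z$ the $\hol_Z$-module $\F$ is free.
There it follows that $\varphi$ is a smooth combination of the $\bar w_j$, the $d\bar w_j$, and holomorphic forms that vanish in $\F$, and so
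$\varphi\wedge\mu=0$. By the SEP, $\varphi\wedge\mu=0$ everywhere if $\mu\in\W_X^{n-p,*}$. The same applies to $\debar\varphi$, so
$\varphi\wedge\debar\mu=0$ by \eqref{leibniz}. Now use Proposition~\ref{decomp}.
\end{proof}

Locally choose a finite free resolution $\cdots\xrightarrow{f}E_1\xrightarrow{f}E_0\to\F\to0$ with $E_0=\Omega_D^p$.

\begin{proposition}\label{division}
For each $q$ the following sequence is exact:
\[
\cdots\xrightarrow{f}\Lambda^q\otimes E_1\xrightarrow{f}\Lambda^q\otimes E_0\xrightarrow{\rho}\A_X^{p,q}\to0.
\]
\end{proposition}

\begin{proof}
It is a complex by the definition of $\PP$. Let $\varphi\in\Lambda^q\otimes E_j$ be a germ of a cycle at $x$.

Suppose first that $\varphi$ has coefficients in $\I_0$. Let $h=(h_i)$ generate $\J$. Since $h_i\F=0$, there are holomorphic homotopies with
$h_i=fk_i+k_if$ on $E_\bullet$. On a model where $\J$ is invertible we see that $\bar h_i/|h|^2\in\M_0$. Hence
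$\eta=\sum\bar h_ik_i\varphi/|h|^2$ has coefficients in $\I_0$, and $\varphi=f\eta$.

Now let $\varphi=\varphi'+\psi$, where $\varphi'$ has coefficients in $\I_0+\dots+\I_\ell$ and $\psi$ in $\I_{\ell+1}$. By induction on $\ell$, it is
enough to find $\eta\in\I_{\ell+1}\otimes E_{j+1}$ such that $\psi-f\eta$ has coefficients in $\N_\ell\subset\I_\ell$.

\smallskip
\noindent\emph{Reduction to Taylor series.}
Take an adapted model on which $\psi=\alpha/s^m$, and coordinates \eqref{coord}. The coefficient of $d\bar z_I$ in $\alpha$ is divisible by each
$\bar z_i$ with $i\le k$, $i\notin I$, and hence by their product, by (M). Thus
\begin{equation}\label{expand}
\alpha=\sum_Iu_I\theta_I+(\text{a form null along }\Delta\cup T),\qquad
\theta_I=d\bar z_I\prod_{i\le k,\ i\notin I}\bar z_i,
\end{equation}
where the $u_I$ are smooth sections of the trivial bundle $\pi^*E_j$. The $\theta_I$ are null along $\Delta$.
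Let $\K\subset\pi^*E_j$ be the coherent sheaf of holomorphic sections that are multiplied into the image of $f$ by some power of $s$.
At $y\in T$, let $R$ be the ring of formal power series in $z,\bar z,w$ centered at $y$; it is flat over $\hol_{Y,y}$. Let $\hat u_I$ be the
Taylor series of $u_I$ with $\bar w$ set to $0$. We claim that, on a suitable adapted model,
\begin{equation}\label{formal}
\hat u_I\in\K R\quad\text{at every point of }T.
\end{equation}
Given this, (M) shows that $u_I$ is a smooth combination of sections of $\K$, modulo the $\bar w_i$. So near each point of $T$ there is
$\eta=s^{-m'}\sum v_I\theta_I$, with $v_I$ smooth, such that the numerator of $\psi-f\eta$ is null along $\Delta\cup T$. Away from $T$ take $\eta=0$.
A partition of unity on $Y$ and \eqref{N} give the required $\eta$.

\smallskip
\noindent\emph{Proof of \eqref{formal} for $j\ge1$.}
By \eqref{intersect}, $f\psi=-f\varphi'$ has coefficients in $\N_\ell$, so $f\hat u_I=0$. By flatness $\hat u_I\in(\ker f)R$.
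Since $\pi^*E_\bullet$ is exact at $\pi^*E_j$ outside $\Delta$, we have $\ker f\subset\K$.

\smallskip
\noindent\emph{Proof of \eqref{formal} for $j=0$.}
The sheaf $\G=\pi^*E_0/\K$ equals $\F$ outside $\Delta$, and $s$ is not a zero-divisor on it. By Lemma~\ref{finite}, some $s^c$ kills the
$s$-power torsion of $(w)^r\G/(w)^{r+1}\G$ for all $r$. As $\pi^{-1}(x)$ is compact, we can use the same $c$ along all of $T$.
For large $r$, the $\hol_T$-torsion of $\G_r=\G/(w)^r\G$ has support in $\Delta$ by \eqref{pure}, and so it is killed by $s^{cr}$.
At $y$, this torsion is the common kernel of finitely many $\hol_T$-linear maps $\lambda\colon\G_r\to\hol_T$.

Near a point of $T\setminus\Delta=Z_\ell\setminus Z_{\ell+1}$ we have $\varphi\wedge\mu_\lambda=0$ by Lemma~\ref{kill}. Also
$\varphi'\wedge\mu_\lambda=0$, since $\mu_\lambda$ has support in $Z_\ell$. Hence $\psi\wedge\mu_\lambda=0$. By \eqref{test},
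$\lambda(u_I)=0$ on $T\setminus\Delta$, and thus on $T$ by continuity. Since the formal series in $z,\bar z$ are flat over $\hol_{T,y}$, the class of
$\hat u_I$ is a formal combination of torsion elements of $\G_r$. Therefore
\[
s^{cr}\hat u_I\in\K R+(w)^rE_0R\quad\text{for all large }r.
\]

For each component $\Delta_i$ of $\Delta$, blow up the hypersurface $T\cap\Delta_i$ of $T$ a total of $c$ times, identifying $T$ with its strict transforms.
We get an adapted model with coordinates $(z,w')$ along $T$, where $w=s^cw'$. The formula \eqref{expand} persists with the same $s$ and $\theta_I$.
If primes denote the objects on the new model, then
\[
s^{cr}\hat u_I\in\K'R'+s^{cr}(w')^rE_0R'.
\]
By flatness $s$ is not a zero-divisor on $\G'\otimes R'$, so we can cancel $s^{cr}$. Letting $r\to\infty$, Krull's intersection theorem gives
$\hat u_I\in\K'R'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
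The sheaf $\A_X^{p,*}$ contains $\E_X^{p,*}$ and equals it on $Z_{reg}$. It is an $\E_D^{0,*}$-module, and the action factors through $\E_X^{0,*}$ by
Lemma~\ref{kill} with $p=0$. Consider the double complex $\Lambda^\bullet\otimes E_\bullet$. The map from $E_\bullet$ to its total complex is a
quasi-isomorphism by Proposition~\ref{resol}. The map from the total complex to $\A_X^{p,\bullet}$ is one by Proposition~\ref{division}.
Hence $\F\to\A_X^{p,\bullet}$ is a quasi-isomorphism, that is, \eqref{Acomplex} is exact.
\end{proof}

Clearly $\B_X^{n-p,*}$ is stable under $\debar$ and under multiplication by smooth $(0,*)$-forms, and the kernel of $\debar$ in $\B_X^{n-p,0}$ is $\omega_X^{n-p}$.

\begin{theorem}\label{Bcoh}
The inclusion $\B_X^{n-p,\bullet}\subset\PP^\bullet$ is a quasi-isomorphism, and
\[
\mathscr{H}^q(\B_X^{n-p,\bullet})\simeq\Ext_\hol^{\kappa+q}(\F,\Omega_D^N).
\]
These sheaves vanish for all $q\ge1$ if and only if $\F$ is Cohen--Macaulay.
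\end{theorem}

\begin{proof}
Write $\mu\in\PP$ as $\mu_1+\debar\mu_2$ according to Proposition~\ref{decomp}. If $\debar\mu\in\W_X^{n-p,*}$, then $\mu_1\in\B_X^{n-p,*}$ and
$\debar\mu_1=\debar\mu$. This gives both surjectivity and injectivity in cohomology. Since $\PM_D^{N,\bullet}$ is a stalkwise injective
resolution of $\Omega^N_D$, the complex $\PP^\bullet$ computes the stated $\Ext$-sheaves. They vanish for $q\ge1$ precisely when the stalks of $\F$ have
projective dimension at most $\kappa$. By the Auslander--Buchsbaum formula this is the Cohen--Macaulay property.
\end{proof}

\section{Serre duality}\label{serre}

By Lemma~\ref{kill}, the product $\varphi\wedge\mu\in\W_X^{n,*}$ is well-defined for $\varphi\in\A_X^{p,*}$ and $\mu\in\B_X^{n-p,*}$.
It is independent of the embedding by the SEP, and it satisfies Leibniz' rule by \eqref{leibniz}. In particular it lies in $\B_X^{n,*}$.
A partition of unity shows that $\int_X\debar\tau=0$ for compactly supported $\tau\in\B_X^{n,n-1}$. Thus $\int_X\varphi\wedge\mu$ induces a pairing
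\begin{equation}\label{cpairing}
H^q(\A^{p,\bullet}(X))\times H^{n-q}(\B_c^{n-p,\bullet}(X))\to\C,
\end{equation}
where the subscript $c$ means compact support. In this section a prime denotes the topological dual.

\begin{proposition}\label{local}
Let $X$ be a closed subspace of a polydisc $D$ on which $\F$ has a finite locally free resolution $E_\bullet$. Then
$H^k(\B_c^{n-p,\bullet}(X))=0$ for $k\ne n$, and \eqref{cpairing} identifies $H^n(\B_c^{n-p,\bullet}(X))$ with $\F(X)'$.
\end{proposition}

\begin{proof}
Let $\mathscr{C}$ be the sheaf of all currents in $D$. The maps of total complexes
\[
\B_X^{n-p,\bullet-\kappa}\to\Hom(E_\bullet,\PM^{N,\bullet})\to\Hom(E_\bullet,\mathscr{C}^{N,\bullet})
\]
are quasi-isomorphisms. For the first this follows from Theorem~\ref{Bcoh} and Proposition~\ref{injective}. For the second, both $\PM^{N,\bullet}$ and $\mathscr{C}^{N,\bullet}$
resolve $\Omega^N_D$. All the sheaves are fine, so we can pass to compactly supported sections. By Serre duality on the Stein manifold $D$, \cite{Se}, the compactly supported
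$\debar$-cohomology of $\Hom(E_j,\mathscr{C}^{N,\bullet})$ is concentrated in degree $N$, where integration identifies it with $E_j(D)'$.
Finally, $E_\bullet(D)\to\F(X)\to0$ is an exact sequence of Fr\'echet spaces, so its dual is exact.
\end{proof}

\begin{theorem}\label{global}
Suppose that $X$ has countable topology and that $H^q(X,\F)$ and $H^{q+1}(X,\F)$ are Hausdorff. Then \eqref{cpairing} identifies
$H^{n-q}(\B_c^{n-p,\bullet}(X))$ with $H^q(X,\F)'$.
\end{theorem}

\begin{proof}
Take a locally finite covering of $X$ by relatively compact sets $U_i$, each of which is the part, in a smaller polydisc, of a chart embedded as a closed subspace of a polydisc.
Every finite intersection $U_I$, embedded diagonally in a product of polydiscs, satisfies the hypothesis of Proposition~\ref{local}.
Let $C^\bullet$ be the \v Cech complex of $\F$, a complex of Fr\'echet spaces. Let $\mathfrak{A}^\bullet$ be the total complex of the \v Cech cochains
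$\prod_I\A^{p,\bullet}(U_I)$, and $\mathfrak{B}_\bullet$ that of the \v Cech chains $\bigoplus_I\B_c^{n-p,n-\bullet}(U_I)$.
Integration pairs $\mathfrak{A}^q$ with $\mathfrak{B}_q$, and with the usual signs the differentials are adjoint. Consider the natural maps
\[
\A^{p,\bullet}(X)\longrightarrow\mathfrak{A}^\bullet\longleftarrow C^\bullet,\qquad
\B_c^{n-p,n-\bullet}(X)\longleftarrow\mathfrak{B}_\bullet\longrightarrow(C^\bullet)'.
\]
The first and third are adjoint, and they are quasi-isomorphisms because the sheaves are fine. The second and fourth are also adjoint. The second is a
quasi-isomorphism by Theorem~A, since the $U_I$ are Stein, and the fourth is one by Proposition~\ref{local}.
So \eqref{cpairing} is identified with the evaluation pairing between $H^q(C^\bullet)$ and $H_q((C^\bullet)')$. By assumption the coboundaries in $C^q$ and $C^{q+1}$ are
closed. The Hahn--Banach and open mapping theorems then give $H_q((C^\bullet)')=H^q(C^\bullet)'$.
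\end{proof}

\begin{proof}[Proof of Theorem B]
Statement (i) holds by the definition of $\B_X$, and (ii) is contained in Theorem~\ref{Bcoh}. Statement (iii) was shown at the beginning of this section.
If $X$ is compact, the groups $H^q(X,\F)$ have finite dimension by the Cartan--Serre theorem and are therefore Hausdorff. So (iv) is a special case of Theorem~\ref{global}.
\end{proof}

\section{An example}

\begin{example}
Let $X$ be the germ of the reduced plane curve $(z_1,z_2)=(t^3,t^7+t^8)$, cf.\ \cite{AS}, and let $p=0$. Here $Z_1=\{0\}$. On an adapted model of $Z_1$,
the curve $T$ is the $t$-disc, and it meets $\Delta$ transversally at $t=0$. Hence, with $\alpha$ ranging over the smooth functions of $t$ and $m\geq0$,
\[
\A_X^{0,0}=\E_X^{0,0}+\{\bar t\alpha/t^m\},\qquad\A_X^{0,1}=\{\alpha\,d\bar t/t^m\}.
\]
The smooth form $\bar z_2\,d\bar z_1$ equals $\debar\bar u$, where $u=3t^{10}/10+3t^{11}/11$, and $\bar u$ is in $\A_X^{0,0}$.
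There is no solution that is smooth on $X$. Indeed, its Taylor series would show that $u$ is a formal series in $z_1$ and $z_2$. But $u-3z_1z_2/10$ has
order $11$, which is not in the semigroup $\langle3,7\rangle$ of the curve.
\end{example}

\end{document}
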